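\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\torus}{\mathbb{T}^d}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{The size of the remainder in Lagrange's mean motion problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sum of $n$ uniform circular motions in the plane winds about the origin at a definite average rate, called its mean motion. Lagrange observed that if one circle dominates the others, the angle stays within a bounded distance of a linear function of time. We find how fast this distance grows when no circle dominates. For $n\ge5$, for all such amplitudes, all initial phases and almost all frequencies, the growth exponent is exactly $(n-3)/(2n-4)$. The same is true for $n=4$, provided no two radii have the same sum as the other two. We also find the order of the tails of the remainder and prove a zero-one law for it. The result can be applied to the numerical computation of rotation rates and to counting zeros of exponential sums.
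\end{abstract}

\section{Introduction}

\textbf{Mean motion.} Write $e(x):=e^{2\pi ix}$. Nonzero complex \textbf{amplitudes} $a_0,\dots,a_{n-1}$ and a real \textbf{frequency vector} $\lambda=(\lambda_0,\dots,\lambda_{n-1})$ define the plane curve
\begin{equation}\label{eqn:z}
z(t):=\sum_{j=0}^{n-1}a_je(\lambda_jt).
\end{equation}
For almost every $\lambda$ this curve misses the origin at all times $t>0$. We can then write $z(t)=|z(t)|e(\phi(t))$ with $\phi$ smooth and real. The \textbf{mean motion} is the limit $\mu:=\lim_{T\to\infty}\phi(T)/T$, and the \textbf{remainder} is
\begin{equation}\label{eqn:R}
R(T):=\phi(T)-\phi(1)-\mu(T-1).
\end{equation}
We start at time $1$ only to allow $z(0)=0$.

\textbf{An example from celestial mechanics.} In the linear theory of secular perturbations, the eccentricity of a planet is $|z(t)|$ and the longitude of its perihelion is $2\pi\phi(t)$, where Eq.~\ref{eqn:z} has one term for each planet of the system. Lagrange \cite{Lagrange} noted that if $|a_0|>|a_1|+\dots+|a_{n-1}|$, then $\mu=\lambda_0$ and $R$ is bounded. He left open what happens without a dominant term.

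\textbf{The Remainder Problem.} The existence of $\mu$ was proved by Bohl \cite{Bohl} for $n=3$. For general $n$ and independent frequencies it was proved by Weyl \cite{Weyl}, following Hartman, van Kampen and Wintner \cite{HKW}. Jessen and Tornehave \cite{JT} removed all conditions on the frequencies. These theorems say that $R(T)=o(T)$. The other half of Lagrange's question is how large $R(T)$ really is. For $n=3$ it reduces to counting the visits of a circle rotation to an arc, and Bernstein \cite{Bernstein} showed that bounded remainders are then exceptional. We know of no earlier determination of the order of $R$ for any $n\ge4$.

\textbf{Definition.} Let $n\ge4$. We call the amplitudes \textbf{balanced} if
\[
\max_j|a_j|<\tfrac12\sum_j|a_j|
\]
and, in the case $n=4$ only, no two of the $|a_j|$ have the same sum as the other two. There is no condition on the arguments of the $a_j$, that is, on the initial phases. Two exponents will be used throughout:
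\begin{equation}\label{eqn:exponents}
\kappa:=\frac{n-3}{2n-4},\qquad p:=\frac{2n-4}{n-1}.
\end{equation}
They satisfy $1<p<2$ and $\kappa=1-1/p$.

\textbf{Definition.} A \textbf{weight} is a real $C^\infty$ function $w$ on $[0,1]$ with $\int_0^1w=1$. It need not vanish at the endpoints. The \textbf{weighted remainder} is
\[
R_w(T):=\int_1^Tw(t/T)\,(\phi'(t)-\mu)\,dt.
\]
The weight $w\equiv1$ gives $R(T)$. We write $\vol$ for Lebesgue measure.

\begin{theorem}\label{thm:main}
Let $n\ge4$ and fix any balanced amplitudes $a_0,\dots,a_{n-1}$.
\begin{itemize}
\item[(a)] For each ball $B\subset\R^n$ there is a constant $C$ such that, for every $y\ge1$ and all sufficiently large $T$,
\[
C^{-1}y^{-p}\le\vol\{\lambda\in B:|R(T)|\ge yT^\kappa\}\le Cy^{-p}.
\]
\item[(b)] Let $(\psi_j)$ be any positive sequence. For almost every $\lambda$,
\[
\limsup_{j\to\infty}\frac{|R(2^j)|}{2^{j\kappa}\psi_j}=
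\begin{cases}0&\mbox{if }\sum_j\psi_j^{-p}<\infty,\\
\infty&\mbox{if }\sum_j\psi_j^{-p}=\infty.\end{cases}
\]
\item[(c)] For almost every $\lambda$ and every $\epsilon>0$, $R(T)=O\big(T^\kappa(\log T)^{1+1/p+\epsilon}\big)$.
\end{itemize}
In particular, for almost every $\lambda$,
\begin{equation}\label{eqn:order}
\limsup_{T\to\infty}\frac{\log|R(T)|}{\log T}=\frac{n-3}{2n-4}.
\end{equation}
All of these statements also hold with $R_w$ in place of $R$, for any weight $w$.
\end{theorem}

The exponent is $1/4$ for four circles, $1/3$ for five and $5/12$ for eight. It approaches the random walk value $1/2$ as $n\to\infty$. In Section~\ref{sec:general} we deduce Theorem~\ref{thm:main} from a statement about general quasiperiodic plane curves.

\textbf{Where the exponent comes from.} Put $d=n-1$. The angular velocity $\phi'$ is a function on the torus $\torus$, evaluated along a line with some direction $\rho$. This function is singular on a set of codimension two, and its $k$-th Fourier coefficient is typically of size $|k|^{-d/2}$. A mode with $|k\cdot\rho|\le1/T$ does not oscillate before time $T$, so it contributes about $T|k|^{-d/2}$. The shortest such $k$ typically has length $T^{1/(d-1)}$, which gives $T^\kappa$.

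\textbf{What is not proved.} When $T$ runs through all real numbers, parts (b) and (c) leave a gap of one factor $\log T$. We do not prove that $R(T)/T^\kappa$ has a limiting distribution. We also do not treat the excluded amplitudes for $n=4$.

\textbf{Related results.} The closest earlier work is that of Dolgopyat and Fayad \cite{DF}. For a random translation of $\mathbb{T}^s$ with a random starting point, they prove a limit law for the deviation in the number of visits to a strictly convex analytic body, with normalization $N^{(s-1)/(2s)}$. For $s=n-2$ this is our exponent $\kappa$, and the picture of a few resonant modes carrying the whole deviation is theirs. It goes back to Kesten \cite{Kesten} for the circle. Their theorem does not apply here. On a cross-section of our flow, the region to be counted depends on the frequencies and need not be convex or smooth, and our starting point is fixed. Beck \cite{Beck} proved a zero-one law for the discrepancy of translations with respect to boxes, where the deviations are logarithmic.

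Our proof uses the pairwise independence of non-parallel resonances, a standard tool of metric Diophantine approximation; see \cite{Schmidt}. It also uses smooth weights in time to suppress non-resonant modes through integration by parts, as Das and Yorke \cite{DY} do for smooth observables.

\section{Applications of Theorem \ref{thm:main}}

\subsection{Example 1. Computing the mean motion}

A natural numerical estimate of $\mu$ is the weighted Birkhoff average
\[
\mu_w(T):=\frac1T\int_0^Tw(t/T)\,\phi'(t)\,dt.
\]
When $w$ vanishes to infinite order at $0$ and $1$, such averages converge faster than every power of the time, provided the observable is smooth and the rotation is Diophantine \cite{DY}. In Lagrange's case of a dominant term the observable is indeed smooth. For balanced amplitudes, no weight has a better exponent than the plain average.

\begin{corollary}
Let $n\ge4$, let the amplitudes be balanced, and let $w$ be any weight. For almost every $\lambda$,
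\[
\limsup_{T\to\infty}\frac{\log|\mu_w(T)-\mu|}{\log T}=-\frac{n-1}{2n-4}.
\]
\end{corollary}

\begin{proof}
Since $z$ is analytic, $2\pi\phi'=\operatorname{Im}(z'/z)$ is bounded on $(0,1]$, even if $z(0)=0$. Hence $T(\mu_w(T)-\mu)=R_w(T)+O(1)$. Now apply Eq.~\ref{eqn:order} to $R_w$.
\end{proof}

\subsection{Example 2. Zeros of exponential sums}

Let $f(s):=\sum_ja_je^{2\pi\lambda_js}$. It is classical that the number of zeros of $f$ with $1<\operatorname{Im}s<T$ is a linear function of $T$ up to a bounded error \cite{Polya}. Let $N_+(T)$ count, with multiplicity, only those with $\operatorname{Re}s>0$. Here the error is much larger.

\begin{corollary}
Let $n\ge4$ and let the amplitudes be balanced. For almost every $\lambda$,
\[
\limsup_{T\to\infty}\frac{\log\big|N_+(T)-(\max_j\lambda_j-\mu)T\big|}{\log T}=\frac{n-3}{2n-4}.
\]
\end{corollary}

\begin{proof}
We may assume that the $\lambda_j$ are distinct. Choose $x_0>0$ so that the term with the largest frequency dominates for $\operatorname{Re}s\ge x_0$. Apply the argument principle to $[0,x_0]\times[1,T]$, moving the horizontal sides slightly inward if they contain zeros. The right side contributes $T\max_j\lambda_j+O(1)$. Since $f(it)=z(t)$, the left side contributes $\phi(1)-\phi(T)$. On a horizontal side, at least one of $\operatorname{Re}f$ and $\operatorname{Im}f$ is a nonzero real exponential sum. Such a sum has at most $n-1$ real zeros, so that side contributes $O(1)$. Therefore
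\[
N_+(T)=(\max_j\lambda_j-\mu)T-R(T)+O(1),
\]
and Eq.~\ref{eqn:order} applies.
\end{proof}

\section{A version of Theorem \ref{thm:main} for general quasiperiodic curves}\label{sec:general}

Let $d\ge3$, let $\torus=\R^d/\Z^d$, and let $P:\torus\to\C=\R^2$ be $C^\infty$. Off the zero set of $P$, define
\[
F:=\frac1{2\pi}\operatorname{Im}\frac{\nabla P}{P}.
\]
This $\R^d$-valued function is the gradient of the angle of $P$, measured in turns. We make three assumptions.

\medskip
\textbf{(A1)} $\vol\{\theta:|P(\theta)|\le\epsilon\}\le C\epsilon^2$ for all $\epsilon>0$.

\textbf{(A2)} $\int_Q|F|\le Cr^{d-1}$ for every coordinate cube $Q$ of side $r\le1$.

\textbf{(A3)} There are a zero $\theta_*$ of $P$ and a vector $\xi\in\R^2$ such that $dP(\theta_*)$ is onto and the Hessian of $\xi\cdot P$ at $\theta_*$ is nondegenerate on $\ker dP(\theta_*)$.
\medskip

The first two hold whenever $0$ is a regular value of $P$. The third says that the zero set is curved at one point.

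By (A1), the zero set can be covered by $O(\epsilon^{2-d})$ balls of radius $\epsilon$. The cone over its lift to $\R^d$ therefore has dimension at most $d-1$. So for almost every $\rho\in\R^d$ we have $P(t\rho)\ne0$ for all $t>0$. Let $G:=F-\int_{\torus}F$, and for a bounded function $w$ on $[0,1]$ let
\[
E_T^w(\rho):=\int_1^Tw(t/T)\,\rho\cdot G(t\rho)\,dt.
\]
We keep the exponents of Eq.~\ref{eqn:exponents} with $n=d+1$, so that $\kappa=\frac{d-2}{2(d-1)}$ and $p=\frac{2(d-1)}d$.

\begin{theorem}\label{thm:general}
Let $d\ge3$, let $P$ satisfy (A1)--(A3), and let $w$ be a weight. Then statements (a), (b) and (c) of Theorem~\ref{thm:main} hold with $E^w_T(\rho)$ in place of $R(T)$ and $\rho\in\R^d$ in place of $\lambda\in\R^n$.
\end{theorem}

\textbf{Deduction of Theorem \ref{thm:main} from Theorem \ref{thm:general}.} Put $d=n-1$, $\rho_j=\lambda_j-\lambda_0$ and
\[
P(\theta):=z_0+\dots+z_d,\qquad z_0:=a_0,\quad z_j:=a_je(\theta_j)\quad(1\le j\le d).
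\]
Then $z(t)=e(\lambda_0t)P(t\rho)$ and $\phi'(t)=\lambda_0+\rho\cdot F(t\rho)$. Part (c) of Theorem~\ref{thm:general} gives $\mu=\lambda_0+\rho\cdot\int F$ almost everywhere, and so $R_w(T)=E_T^w(\rho)$. This does not depend on $\lambda_0$, and Fubini's theorem transfers all statements from $\rho$ to $\lambda$. It remains to check the assumptions.

\emph{(A1).} The distribution of $|P|$ is that of the length of a sum of $n$ independent vectors, uniform on circles of radii $|a_j|$. The characteristic function of this sum is a product of $n$ Bessel functions and is $O(|\xi|^{-n/2})$. For $n\ge5$ it is integrable on $\R^2$, so the sum has a bounded density. For $n=4$, a zero of $P$ at which $dP$ is not onto has all $z_j$ on one line, which forces $\sum_j\pm|a_j|=0$. Balanced amplitudes exclude this, so $0$ is a regular value.

\emph{(A2).} As $\theta_j$ runs through a period with the other coordinates fixed, $P$ goes once around a circle. Its angle has total variation at most one turn, so $\int_0^1|F_j|\,d\theta_j\le1$. Integrating over the other coordinates gives $\int_Q|F_j|\le r^{d-1}$.

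\emph{(A3).} Normalize $\sum|a_j|=1$. We first split the $|a_j|$ into three groups, each with sum less than $1/2$. If no subset has sum $1/2$, take the first index at which the partial sums exceed $1/2$, the indices before it, and the indices after it. Otherwise $n\ge5$ and there are two complementary subsets with sum $1/2$. Each has at least two elements and one has at least three. Remove the smallest element of each to form the third group, whose sum is at most $1/4+1/6$.

The three sums are the sides of a nondegenerate triangle. Lay the vectors $z_j$ of each group along the corresponding side, and rotate the triangle so that $z_0=a_0$. This gives a zero $\theta_*$ at which $dP$ is onto. For a unit vector $\xi$, let $c_j$ and $s_j$ be the components of $z_j$ along $\xi$ and perpendicular to it. As $\xi$ approaches the normal of one side, $|\sum_js_j^2/c_j|\to\infty$. So we can fix $\xi$ with all $c_j\neq0$ and $\sum_js_j^2/c_j\ne0$.

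With the convention $x_0=0$, the kernel of $dP$ is given by $\sum c_jx_j=\sum s_jx_j=0$, and the Hessian of $\xi\cdot P$ is $-4\pi^2\sum c_jx_j^2$. If $x$ lies in the radical of the restricted form, then $c_jx_j=\alpha c_j+\beta s_j$ for $1\le j\le d$ and some $\alpha,\beta$. Summing over $j$ and using $\sum_{j=0}^dz_j=0$ shows that this holds for $j=0$ too. Hence $0=\sum s_jx_j=\beta\sum s_j^2/c_j$. Thus $\beta=0$, and every $x_j$ equals $x_0=0$. \qed

\subsection{Proof of Theorem \ref{thm:general}: the Fourier coefficients}

From now on $P$, $w$ and a ball $B\subset\R^d$ are fixed. We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ for $a\lesssim b\lesssim a$. Constants may depend on these fixed data.

Let $\V$ contain one vector from each pair $\pm v$ of primitive vectors in $\Z^d$. We group the Fourier series of $G$ along lines through the origin. For $v\in\V$ define
\[
g_v(x):=\sum_{m\ne0}\hat F(mv)e(mx),\qquad N_v^2:=\sum_{m\neq0}|m|^{1/2}|\hat F(mv)|^2.
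\]
Thus $N_v$ is the $H^{1/4}$ Sobolev norm of the periodic $\R^d$-valued function $g_v$, and $\|g_v\|_2\le N_v$. Fix an even smooth function $\sigma_0:\R^d\to[0,1]$ that equals $1$ for $|x|\le1$ and $0$ for $|x|\ge2$. Let $F_K:=\sum_k\sigma_0(k/K)\hat F(k)e(k\cdot\theta)$.

\begin{lemma}\label{lem:fourier}
For all $K,V\ge1$ and all integers $m\ge1$,
\begin{gather}
\|F_K\|_\infty\lesssim K,\qquad\|F-F_K\|_1\lesssim K^{-1},\label{eqn:trunc}\\
\sum_{k\in\Z^d,\ V\le|k|<2V}|\hat F(mk)|^2\lesssim m^{-2},\qquad
\sum_{v\in\V,\ V\le|v|<2V}N_v^2\lesssim1.\label{eqn:octave}
\end{gather}
\end{lemma}

\begin{proof}
Let $\sigma$ be a fixed smooth function with compact support and inverse Fourier transform $\check\sigma$, and put
\[
\Delta_K(\theta):=\sum_k\sigma(k/K)\hat F(k)e(k\cdot\theta)=\int_{\R^d}F(\theta-x)K^d\check\sigma(Kx)\,dx.
\]
Tile $\R^d$ by cubes of side $1/K$. By (A2) and the rapid decay of $\check\sigma$, for every $s\ge0$,
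\begin{equation}\label{eqn:far}
\int_{|x|\ge s}|F(\theta-x)|K^d|\check\sigma(Kx)|\,dx\lesssim K(1+Ks)^{-3}.
\end{equation}
Taking $s=0$ and $\sigma=\sigma_0$ gives $\|F_K\|_\infty\lesssim K$.

Now suppose that $\sigma$ vanishes near $0$. We claim that
\begin{equation}\label{eqn:pointwise}
|\Delta_K(\theta)|\lesssim K(1+K|P(\theta)|)^{-3}.
\end{equation}
If $K|P(\theta)|\le1$, this is Ineq.~\ref{eqn:far} with $s=0$. Otherwise take $s=c|P(\theta)|$, with $c$ so small that $|P|\ge|P(\theta)|/2$ within distance $2s$ of $\theta$. Split $F(\theta-x)$ by a smooth cutoff that is $1$ for $|x|\le s$ and $0$ for $|x|\ge2s$. The outer part is handled by Ineq.~\ref{eqn:far}. The inner part has second derivatives $O(s^{-3})$. All moments of $\check\sigma$ vanish, so by Taylor's formula the inner part contributes $O(s^{-3}K^{-2})$. This proves the claim.

By (A1), $\int_{\torus}(1+K|P|)^{-3}\lesssim K^{-2}$, and so $\|\Delta_K\|_1\lesssim K^{-1}$. With $\sigma(x)=\sigma_0(x)-\sigma_0(2x)$ we have $F-F_K=\sum_{i\ge1}\Delta_{2^iK}$, which completes Ineq.~\ref{eqn:trunc}.

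Finally choose $\sigma$ equal to $1$ on $1\le|x|\le2$, and let $K=mV$. Let $\bar\Delta$ be the average of the translates of $\Delta_K$ by $m^{-1}\Z^d/\Z^d$. This average keeps exactly the frequencies in $m\Z^d$. The function $(1+m|P|)^{-3}$ is at least $(1+K|P|)^{-3}$, and it varies by a bounded factor on each cube of side $1/m$. So Ineq.~\ref{eqn:pointwise} gives
\[
\|\bar\Delta\|_\infty\lesssim K\int_{\torus}(1+m|P|)^{-3}\lesssim Km^{-2}.
\]
Hence $\|\bar\Delta\|_2^2\le\|\bar\Delta\|_1\|\bar\Delta\|_\infty\lesssim m^{-2}$. This is the first bound in Ineq.~\ref{eqn:octave}. Multiplying it by $m^{1/2}$ and summing over $m$ gives the second.
\end{proof}

Summing Ineq.~\ref{eqn:octave} over dyadic ranges, with the Cauchy--Schwarz inequality and $d\ge3$, we get for every $V>0$
\begin{equation}\label{eqn:lowhigh}
\sum_{|v|<V}\frac{N_v}{|v|}\lesssim V^{d/2-1},\qquad\sum_{|v|\ge V}\frac{N_v^2}{|v|}\lesssim\frac1V.
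\end{equation}

\subsection{Proof of Theorem \ref{thm:general}: the upper bounds}

Let $\ell\ge4$, and let $b$ be a bounded real function with compact support in $[\ell,\infty)$. Let $\tilde g_v$ be $g_v$ with its $m$-th coefficient multiplied by $\sigma_0(4mv/\ell)$. Then $F_{\ell/4}-\int F$ is the finite sum $\sum_v\tilde g_v(v\cdot\theta)$. Define
\[
X(\rho):=\int b(t)G(t\rho)\,dt,\qquad H_v(x):=\int b(t)\tilde g_v(tx)\,dt,\qquad X_v(\rho):=H_v(v\cdot\rho).
\]
For $t\ge1$ and $f\in L^1(\torus)$ we have $\int_B|f(t\rho)|\,d\rho\lesssim\|f\|_1$. So by Ineq.~\ref{eqn:trunc},
\begin{equation}\label{eqn:error}
\int_B\Big|X-\sum_vX_v\Big|\,d\rho\le\int_B\int|b(t)|\,|F-F_{\ell/4}|(t\rho)\,dt\,d\rho\lesssim\frac{\|b\|_1}{\ell}.
\end{equation}
The next lemma is the reason that no average over the initial phases is needed.

\begin{lemma}\label{lem:orth}
For every subset $\mathcal W\subset\V$,
\[
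\int_B\Big|\sum_{v\in\mathcal W}X_v\Big|^2d\rho\lesssim\sum_{v\in\mathcal W}\frac1{|v|}\int_\R|H_v|^2.
\]
\end{lemma}

\begin{proof}
Choose a Schwartz function $u\ge0$ with $u\ge1$ on $B$ and with $\hat u$ supported in the unit ball. For $v\neq v'$, the integral $\int X_v\cdot X_{v'}\,u\,d\rho$ is a superposition of values $\hat u(tk+t'k')$. Here $t,t'\ge\ell$, and $k,k'$ are non-parallel integer vectors of length at most $\ell/2$. Since $|k\wedge k'|\ge1$,
\[
|tk+t'k'|\ge t\,|k\wedge k'|/|k'|\ge2.
\]
All these values vanish, so the $X_v$ are orthogonal with respect to $u\,d\rho$. Integrating first over the hyperplanes perpendicular to $v$ gives $\int|X_v|^2u\,d\rho\lesssim|v|^{-1}\int|H_v|^2$.
\end{proof}

\textbf{Definition.} We call $b$ a \textbf{bump of scale} $\ell\ge4$ if it is $C^2$, is supported in an interval of length at most $C_0\ell$ inside $[\ell,\infty)$, and satisfies $|b|\le C_0$ and $|b''|\le C_0\ell^{-2}$. The constants in the next lemma depend on $C_0$.

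\begin{lemma}\label{lem:bump}
Let $b$ be a bump of scale $\ell$. Then $\int_\R|H_v|\lesssim N_v$, and for all $V,Y>0$,
\begin{gather}
\int_B\Big|\sum_{|v|\ge V}X_v\Big|^2d\rho\lesssim\frac\ell V,\label{eqn:high}\\
\vol\{\rho\in B:|X|\ge Y\}\lesssim\ell^{\kappa p}Y^{-p}+Y^{-1}.\label{eqn:bumptail}
\end{gather}
\end{lemma}

\begin{proof}
For $t\ge\ell$, periodicity gives $\int_{|x|\le1/\ell}|\tilde g_v(tx)|^2dx\lesssim N_v^2/\ell$. By Minkowski's inequality, $\int_{|x|\le1/\ell}|H_v|^2\lesssim\ell N_v^2$. Since $\tilde g_v$ has mean zero, it has a periodic second antiderivative of size $O(N_v)$. Two integrations by parts give $|H_v(x)|\lesssim N_v/(\ell x^2)$. Using this for $|x|>1/\ell$, we get
\[
\int_\R|H_v|\lesssim N_v,\qquad\int_\R|H_v|^2\lesssim\ell N_v^2.
\]
Ineq.~\ref{eqn:high} now follows from Lemma~\ref{lem:orth} and Ineq.~\ref{eqn:lowhigh}. Also $\int_B|X_v|\lesssim N_v/|v|$, so $\int_B\sum_{|v|<V}|X_v|\lesssim V^{d/2-1}$. Together with Ineq.~\ref{eqn:error}, the inequalities of Markov and Chebyshev give
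\begin{equation}\label{eqn:three}
\vol\{\rho\in B:|X|\ge Y\}\lesssim\frac{V^{d/2-1}}Y+\frac\ell{VY^2}+\frac1Y.
\end{equation}
For $V=(\ell/Y)^{2/d}$ the first two terms both equal $\ell^{p-1}Y^{-p}$, and $p-1=\kappa p$.
\end{proof}

\textbf{The upper bounds in (a) and (b).} Fix a smooth dyadic partition of unity $1=\sum_{i\in\Z}\chi_i$ on $(0,1)$. Here $\chi_i\geq 0$ is supported in an interval whose length and distance from $\{0,1\}$ are both $\asymp2^{-|i|}$, and its $r$-th derivative is $O(2^{r|i|})$. For $J\ge0$ let $w_J:=w\sum_{|i|<J}\chi_i$, so that $w_0=0$. We claim that for $y\ge1$, with constants independent of $J$,
\begin{equation}\label{eqn:ends}
\vol\{\rho\in B:|E_T^{w-w_J}|\ge yT^\kappa\}\lesssim2^{-\kappa pJ}y^{-p}+T^{-\kappa/2}.
\end{equation}
Let $\ell_i=c2^{-|i|}T$ with a small constant $c$. If $\ell_i\ge4$, then $(w\chi_i)(t/T)$ is a bump of scale $\ell_i$, with $C_0$ independent of $i$. For those $|i|\ge J$ with $\ell_i\ge4$, apply Ineq.~\ref{eqn:bumptail} with
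\[
Y_i=c\,yT^\kappa2^{-\kappa(|i|-J)/2}.
\]
For small $c$ we have $|\rho|\sum_iY_i<yT^\kappa/2$ on $B$. The exceptional measures add up to the right side of Ineq.~\ref{eqn:ends}. The pieces with $\ell_i<4$ sum to a bounded function on a subset of $[1,T]$ of bounded length. Their contribution is $O(1)$ in $L^1(B)$, and Markov's inequality finishes the claim.

The case $J=0$ is the upper bound in (a). If $\sum\psi_j^{-p}<\infty$, take $J=0$, $T=2^j$ and $y=\epsilon\psi_j$, where $\epsilon>0$ is arbitrary. The Borel--Cantelli lemma then gives the first case of (b).

\textbf{Proof of (c).} Let $\ell=2^j\ge4$, and let $b$ be the indicator function of an interval $I\subset[\ell,2\ell]$ of length $|I|$. Write $X^I$, $H^I_v$, $X_v^I$ for the corresponding functions. One integration gives $|H^I_v(x)|\lesssim N_v/|x|$. Use this for $|x|>1/|I|$, and use Minkowski's inequality as in Lemma~\ref{lem:bump} for $|x|\le1/|I|$. We get $\int|H_v^I|^2\lesssim|I|N_v^2$, and so
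\[
\int_B\Big|\sum_{|v|\ge V}X_v^I\Big|^2d\rho\lesssim\frac{|I|}V.
\]
We now use the Rademacher--Menshov argument. Consider the intervals $I=[\ell,T]$ with $T\le2\ell$ and $T\in\ell^{-1}\Z$. Each is a union of at most $2j+1$ dyadic subintervals of $[\ell,2\ell]$ of length at least $1/\ell$. All such dyadic subintervals have total length $(2j+1)\ell$. Hence
\[
\int_B\max_I\Big|\sum_{|v|\ge V}X_v^I\Big|^2d\rho\lesssim\frac{j^2\ell}V.
\]
For the remaining lines, bound $\max_I|H^I_v(x)|$ by $\int_\ell^{2\ell}|\tilde g_v(tx)|\,dt$ when $|x|\le1/\ell$, and by $CN_v/|x|$ otherwise. Only $|v|\le\ell$ and $|x|\lesssim\ell$ occur, so
\[
\int_B\sum_{|v|<V}\max_I|X^I_v|\,d\rho\lesssim j\sum_{|v|<V}\frac{N_v}{|v|}\lesssim jV^{d/2-1}.
\]
Rounding an arbitrary $T\in[\ell,2\ell]$ to $\ell^{-1}\Z$ changes $\sum_vX_v^I$ by $O(1)$, because $\|F_{\ell/4}\|_\infty\lesssim\ell$. The middle term of Ineq.~\ref{eqn:error} for $I=[\ell,2\ell]$ controls the truncation error for all $I$ at once. As in Ineq.~\ref{eqn:three}, we conclude that
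\[
\vol\Big\{\rho\in B:\sup_{\ell\le T\le2\ell}|X^{[\ell,T]}|\ge jY\Big\}\lesssim\ell^{\kappa p}Y^{-p}+Y^{-1}.
\]
For $Y=\ell^\kappa j^{1/p+\epsilon}$ this is summable in $j$. Applying the Borel--Cantelli lemma and adding the dyadic blocks gives (c) for $w\equiv1$. The general case follows from
\[
E^w_T=w(1)E^1_T-\frac1T\int_1^Tw'(t/T)E^1_t\,dt.
\]

\subsection{Proof of Theorem \ref{thm:general}: the lower bounds}

We will show that one resonant line $v$ often outweighs all the others. This takes three preliminary lemmas. The first supplies many large Fourier coefficients. Let $\hat F(k)^\perp$ denote the component of $\hat F(k)$ perpendicular to $k$, and let $g_v^\perp$ denote the component of $g_v$ perpendicular to $v$.

\begin{lemma}\label{lem:curv}
For every $\rho_0$ outside a finite union of hyperplanes, there are a vector $\eta_0\perp\rho_0$, an open ball $\Omega$ centered at $\eta_0$ with $0\notin\overline\Omega$, and $c_0>0$, such that for every smooth $a\ge0$ with compact support in $\Omega$,
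\[
\liminf_{K\to\infty}K^{-d/2}\sum_ka(k/K)\,|\hat F(k)^\perp|\ge c_0\int a.
\]
\end{lemma}

\begin{proof}
Let $\Phi(\theta,\xi):=(\nabla(\xi\cdot P)(\theta),P(\theta))$. This is the gradient of $\xi\cdot P(\theta)$ in all $d+2$ variables. Its derivative at $(\theta_*,\xi)$ is a bordered Hessian. It is invertible exactly when the Hessian of $\xi\cdot P$ is nondegenerate on $\ker dP(\theta_*)$. So $\det\Phi'(\theta_*,\xi)$ is a homogeneous polynomial in $\xi\in\R^2$ which, by (A3), vanishes on at most finitely many lines. Since $dP(\theta_*)$ is onto, for $\rho_0$ outside finitely many hyperplanes there is a $\xi_0\ne0$ off these lines and perpendicular to $dP(\theta_*)\rho_0$. Then $\eta_0:=\nabla(\xi_0\cdot P)(\theta_*)$ is nonzero and perpendicular to $\rho_0$.

Write $P=(P_1,P_2)$, and choose indices $i,l$ for which $D:=\partial_iP_1\partial_lP_2-\partial_lP_1\partial_iP_2$ is positive at $\theta_*$. Take a neighborhood $\mathcal N$ of $(\theta_*,\xi_0)$ on which $\Phi$ is a diffeomorphism and $D\asymp|\det\Phi'|\asymp1$. Choose $\Omega$, and a smooth compactly supported $\chi\ge0$ on $\R^2$ with $\chi(0)=1$, so that $\overline\Omega\times\operatorname{supp}\chi\subset\Phi(\mathcal N)$. Let $\beta:=(a\otimes\chi)\circ\Phi$ on $\mathcal N$, extended by zero, and let
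\[
h_K(\theta):=\int_{\R^2}\beta(\theta,\xi)\,e(K\xi\cdot P(\theta))\,d\xi.
\]

We pair $h_K$ with the distribution $Q:=\partial_iF_l-\partial_lF_i$. The exterior derivative of the normalized angle form on $\R^2$ is the point mass $\delta$ at the origin. Therefore $Q=D\,\delta(P)$ wherever $P$ is a submersion. Changing variables by $\Phi$,
\[
\langle Q,h_K\rangle=\int a(\eta)\,\frac{D}{|\det\Phi'|}\big(\Phi^{-1}(\eta,0)\big)\,d\eta\gtrsim\int a.
\]
On the other hand $|\hat Q(k)|\lesssim|k|\,|\hat F(k)^\perp|$, so
\begin{equation}\label{eqn:pair}
\int a\lesssim\sum_{k\ne0}|k|\,|\hat F(k)^\perp|\,|\hat h_K(k)|.
\end{equation}

With $\eta=k/K$, the coefficient $\hat h_K(k)$ is an oscillatory integral in $d+2$ variables with phase $K(\xi\cdot P(\theta)-\eta\cdot\theta)$. Its only possible critical point in $\mathcal N$ is $\Phi^{-1}(\eta,0)$. This point is nondegenerate, and $\beta$ equals $a(\eta)$ there. The method of stationary phase \cite[Section 7.7]{Hormander} gives, uniformly for $|k|\le C_1K$,
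\[
|\hat h_K(k)|\le CK^{-d/2-1}a(k/K)+O_a(K^{-d/2-2}),
\]
with $C$ independent of $a$. If $C_1$ is large, integration by parts in $\theta$ gives $\hat h_K(k)=O_a(|k|^{-d-2})$ for $|k|>C_1K$. By Ineq.~\ref{eqn:octave}, $\sum_{|k|\le C_1K}|k||\hat F(k)|\lesssim K^{d/2+1}$. So both error terms contribute $O_a(1/K)$ to Ineq.~\ref{eqn:pair}, and the lemma follows.
\end{proof}

The second lemma shows that the weight cannot cancel a resonant line. For a periodic function $g$ and $x>0$ put
\[
M_wg(x):=\int_0^1w(s)g(sx)\,ds.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eqn:M}
|M_wg(x)|\le(1+1/x)^{1/2}\,\|w\|_2\,\|g\|_2.
\end{equation}

\begin{lemma}\label{lem:mellin}
Let $\mathcal K\subset L^2(\R/\Z;\R^d)$ be a compact set of nonzero functions with mean zero. There are $L>1$ and $\tau>0$ such that, for each $g\in\mathcal K$, we have $|M_wg|\ge2\tau$ on some interval of length $\tau$ in $[1/L,L]$.
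\end{lemma}

\begin{proof}
Let $g\in\mathcal K$ and $\gamma(x):=\int_0^xg$. Then $|\gamma(x)|\lesssim\min(1,x^{1/2})$ and
\[
xM_wg(x)=w(1)\gamma(x)-\int_0^1w'(s)\gamma(sx)\,ds.
\]
In particular $M_wg$ is continuous. For $0<\operatorname{Re}\zeta<1/2$, integrating against $x^{-\zeta-1}$ gives
\[
\int_0^\infty M_wg(x)x^{-\zeta}dx=\Big(\zeta\int_0^1w(s)s^{\zeta-1}ds\Big)\int_0^\infty\gamma(x)x^{-\zeta-1}dx.
\]
The first factor on the right is holomorphic for $\operatorname{Re}\zeta>0$ and equals $1$ at $\zeta=1$. If $M_wg$ vanished identically, so would the Mellin transform of $\gamma$, and then $g=0$. Hence $|M_wg|$ is bounded below on some compact interval in $(0,\infty)$. By Ineq.~\ref{eqn:M}, the same interval works for all functions near $g$. A finite cover of $\mathcal K$ completes the proof.
\end{proof}

The third lemma says that two different lines seldom resonate together.

\begin{lemma}\label{lem:pairs}
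For distinct $v,v'\in\V$ and nonnegative $f_1,f_2\in L^1(\R)$,
\[
\int_Bf_1(v\cdot\rho)f_2(v'\cdot\rho)\,d\rho\lesssim\frac{\|f_1\|_1\|f_2\|_1}{|v\wedge v'|}.
\]
Moreover, if $A,K\ge1$ and $|v'|\le AK$, then
\[
\sum_{v\in\V,\ v\ne v',\ |v|\le K}\frac1{|v\wedge v'|}\lesssim\frac{AK^{d-1}}{|v'|}.
\]
\end{lemma}

\begin{proof}
The first bound is a linear change of variables in the plane of $v$ and $v'$. For the second, $|v\wedge v'|$ is $|v'|$ times the distance from $v$ to the line $\R v'$. For $1\le s\le K$, there are $O(Ks^{d-1})$ vectors $v$ at distance at most $s$. As $d\ge3$, those at distance at least $1$ contribute $O(K^{d-1}/|v'|)$. The other $O(K)$ vectors contribute at most $1$ each, and $K\le AK^{d-1}/|v'|$.
\end{proof}

Now let $\rho_0\neq0$ be an interior point of $B$ to which Lemma~\ref{lem:curv} applies. Fix a smooth function $0\le a_*\le1$ with compact support in $\Omega$ and $a_*(\eta_0)=1$. Since $\eta_0\perp\rho_0$, there is an open ball $B_0\subset B$ about $\rho_0$ such that
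\begin{equation}\label{eqn:B0}
\int a_*(\eta)\,\delta(\eta\cdot\rho)\,d\eta\gtrsim1\qquad\mbox{for all }\rho\in B_0.
\end{equation}

\begin{lemma}\label{lem:lower}
For each $\alpha>0$ there are positive constants $c_1,c_2,C_2,L,y_0$ with the following property. Let $U\subset B_0$ be open with $\vol U\ge\alpha$. Let $T$ be sufficiently large, depending on $U$, and let $y_0\le y\le(\log T)^3$. Define $K$ by
\begin{equation}\label{eqn:K}
c_1TK^{-d/2}=5yT^\kappa.
\end{equation}
Then $|E^w_T|\ge yT^\kappa$ on a set $\mathcal E\subset U$ of measure at least $c_2y^{-p}$. This set is contained in the union of the slabs
\[
S_v:=\{\rho\in B_0:|v\cdot\rho|\le L/T\},\qquad v\in\V,\quad K/C_2\le|v|\le C_2K.
\]
\end{lemma}

\begin{proof}
In this proof constants may depend on $\alpha$ and $B_0$. They do not depend on $U$, which affects only how large $K$ and $T$ must be. Whatever the value of $c_1$, Eq.~\ref{eqn:K} gives $K\to\infty$ and $K/T\to0$ as $T\to\infty$, uniformly in $y$.

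\emph{Step 1: many good lines.} Choose a smooth $0\le f\le1$ with compact support in $U$ and $\int f\ge\alpha/2$. Let
\[
r(\eta):=\int f(\rho)\,\delta(\eta\cdot\rho)\,d\rho.
\]
This function is smooth off $0$, even, homogeneous of degree $-1$, and $\lesssim1/|\eta|$. By Ineq.~\ref{eqn:B0}, $\int a_*r\gtrsim1$. Lemma~\ref{lem:curv} with $a=a_*r$ gives, for large $K$,
\[
\sum_{k\in K\Omega}r(k/K)\,|\hat F(k)^\perp|\gtrsim K^{d/2}.
\]
This sum has $O(K^d)$ terms, and $\sum_{k\in K\Omega}|\hat F(k)|^2\lesssim1$. So the terms with $r(k/K)<c$ or $|\hat F(k)^\perp|<cK^{-d/2}$ contribute $O(cK^{d/2})$. For small $c$, the Cauchy--Schwarz inequality shows that there are $\gtrsim K^d$ other terms.

Only $O(K^d/M)$ vectors in $K\Omega$ have coordinates with a common divisor larger than $M$. Discard them for a large constant $M$, and pass to the corresponding primitive vectors. By Ineq.~\ref{eqn:octave} we may also discard those for which $K^{d/2}N_v$ exceeds a large constant. We obtain a set $\Gamma\subset\V$ with $\gtrsim K^d$ elements, each satisfying
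\begin{equation}\label{eqn:good}
K/C_2\le|v|\le C_2K,\quad r(v)\gtrsim1/K,\quad N_v\lesssim K^{-d/2},\quad\|g_v^\perp\|_2\gtrsim K^{-d/2}.
\end{equation}

\emph{Step 2: a good line is large on much of its slab.} The embedding of $H^{1/4}$ in $L^2$ is compact. So by Ineq.~\ref{eqn:good}, the functions $K^{d/2}g_v^\perp$ with $v\in\Gamma$ lie in a fixed set $\mathcal K$ as in Lemma~\ref{lem:mellin}. That lemma provides $L$, $\tau$ and an interval $I_v\subset[1/L,L]$ for each $v\in\Gamma$.

Let $J$ be a large integer and $b(t):=w_J(t/T)$. This is a bump of scale $\ell=c_JT$, with $c_J$ and $C_0$ depending on $J$. For this bump,
\[
X_v(\rho)=T\,M_{w_J}\tilde g_v(Tv\cdot\rho)\qquad\mbox{when }v\cdot\rho>0.
\]
We have $\|w-w_J\|_2\to0$ as $J\to\infty$, and $\|g_v-\tilde g_v\|_2\le(4|v|/\ell)^{1/4}N_v$. By Ineq.~\ref{eqn:M}, there is a $J_0$ such that for each $J\ge J_0$ and all large $T$,
\[
|M_{w_J}\tilde g_v^\perp(x)|\ge\tau K^{-d/2}\qquad\mbox{for }v\in\Gamma,\ x\in I_v.
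\]

Fix $x\in I_v$ and consider the hyperplane $\Pi=\{\rho:Tv\cdot\rho=x\}$. It lies within distance $L/T$ of $v^\perp$. Since $r(v)\gtrsim1/K$ and $f$ is uniformly continuous, $U\cap\Pi$ has area $\gtrsim1$ for large $T$. On $\Pi$ the function $\rho\cdot X_v(\rho)$ is affine, and its gradient along $\Pi$ has length at least $\tau TK^{-d/2}$. So its modulus is below $c_1TK^{-d/2}$ on a part of $B_0\cap\Pi$ of area $O(c_1/\tau)$. We fix a small $c_1$ and integrate over $x\in I_v$.

Put $Y:=yT^\kappa$ and $q:=K^{d-1}/T$. By Eq.~\ref{eqn:K}, $q=(c_1/5y)^p$. We have shown that the sets
\[
\mathcal E_v:=\{\rho\in U\cap S_v:|\rho\cdot X_v(\rho)|\ge5Y\},\qquad v\in\Gamma,
\]
have measure $\gtrsim1/(TK)$. Hence
\begin{equation}\label{eqn:mass}
\sum_{v\in\Gamma}\vol\mathcal E_v\ge c_3q,
\end{equation}
where $c_1$ and $c_3$ do not depend on $J$.

\emph{Step 3: everything else is usually small.} Let $A>C_2$. For $v\in\Gamma$ write
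\[
E^w_T=\rho\cdot X_v+E_T^{w-w_J}+\rho\cdot\Big(X-\sum_{v'}X_{v'}\Big)
+\rho\cdot\!\!\sum_{|v'|\ge AK}\!\!X_{v'}+\rho\cdot\!\!\sum_{\substack{|v'|<AK\\v'\ne v}}\!\!X_{v'}.
\]
We estimate the sets where one of the last four terms has modulus at least $Y$. The first three of these terms do not depend on $v$. By Ineqs.~\ref{eqn:ends}, \ref{eqn:error} and \ref{eqn:high}, their exceptional sets have total measure at most
\[
C\big(2^{-\kappa pJ}q+T^{-\kappa/2}\big)+\frac{C_J}Y+\frac{C_J\,q}A.
\]
Here we used $T/(KY^2)\asymp q$. For the last term, Lemmas~\ref{lem:bump} and \ref{lem:pairs} and Ineq.~\ref{eqn:lowhigh} give
\[
\sum_{v\in\Gamma}\int_{S_v}\sum_{\substack{|v'|<AK\\v'\ne v}}|X_{v'}|\,d\rho
\le\frac{C_J}T\sum_{|v'|<AK}N_{v'}\sum_{\substack{v\in\Gamma\\v\ne v'}}\frac1{|v\wedge v'|}
\le C_{J,A}\,qK^{d/2-1}.
\]
As $K^{d/2-1}/Y\asymp q$, the parts of the sets $\mathcal E_v$ where that term reaches $Y$ have total measure $O_{J,A}(q^2)$. Finally, Lemma~\ref{lem:pairs} bounds the overlaps:
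\[
\sum_{v\ne v'\in\Gamma}\vol(S_v\cap S_{v'})\lesssim T^{-2}K^{2d-2}=q^2.
\]

Let $\mathcal E$ be the union of the $\mathcal E_v$ with all these exceptional sets removed. On it, $|E_T^w|\ge5Y-4Y=Y$. By Ineq.~\ref{eqn:mass} and inclusion-exclusion,
\[
\frac{\vol\mathcal E}q\ge c_3-C2^{-\kappa pJ}-\frac{C_J}A-O_{J,A}(q)-\frac{CT^{-\kappa/2}+C_J/Y}q.
\]
Choose $J$ large, then $A$ large, and then $y_0$ so large that $q$ is small. The last term tends to $0$ as $T\to\infty$, because $y\le(\log T)^3$. So $\vol\mathcal E\ge c_3q/2$.
\end{proof}

\textbf{The lower bound in (a).} Apply Lemma~\ref{lem:lower} with $U=B_0$. This covers $y\ge y_0$, and the range $1\le y\le y_0$ follows by monotonicity.

\textbf{The second case of (b).} We use the lemma of Kochen and Stone \cite{KS}: in a finite measure space, if $\sum_j\vol\mathcal E_j=\infty$, then
\begin{equation}\label{eqn:KS}
\vol\Big(\limsup_j\mathcal E_j\Big)\ge\limsup_{N\to\infty}\frac{\big(\sum_{j\le N}\vol\mathcal E_j\big)^2}{\sum_{i,j\le N}\vol(\mathcal E_i\cap\mathcal E_j)}.
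\end{equation}
Let $\sum\psi_j^{-p}=\infty$. Suppose that for some $\Lambda$ the set
\[
\mathcal A:=\Big\{\rho\in B_0:\limsup_j\frac{|E^w_{2^j}(\rho)|}{2^{j\kappa}\psi_j}<\Lambda\Big\}
\]
has measure $\alpha>0$. Let $U$ be any open set with $\mathcal A\subset U\subset B_0$. Put $y_j:=\max(y_0,\Lambda\psi_j)$, and keep only the large indices $j$ with $y_j\le j^2$. The sum of $y_j^{-p}$ over these indices still diverges. For $T=2^j$ and $y=y_j$, let $K_j$ and $\mathcal E_j$ be given by Lemma~\ref{lem:lower}, and put $q_j:=2^{-j}K_j^{d-1}$. Then $\vol\mathcal E_j\asymp q_j\asymp y_j^{-p}$, where the upper bound on the measure comes from adding the slabs.

For $i<j$ we bound $\vol(\mathcal E_i\cap\mathcal E_j)$ by a sum over pairs of slabs. Pairs belonging to different vectors contribute $O(q_iq_j)$. This follows from Lemma~\ref{lem:pairs}, with $v'$ taken from the family with the smaller $K$. A vector can occur in both families only if $K_i\asymp K_j$. In that case the common vectors contribute $O(q_j)=O(2^{i-j}q_i)$. Therefore
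\[
\sum_{i,j\le N}\vol(\mathcal E_i\cap\mathcal E_j)\lesssim\Big(\sum_{j\le N}q_j\Big)^2+\sum_{j\le N}q_j.
\]
By Ineq.~\ref{eqn:KS}, $\limsup\mathcal E_j$ has measure at least some $c_4>0$, which depends on $\alpha$ but not on $U$. This set lies in $U\setminus\mathcal A$. Since $U$ can be chosen with $\vol(U\setminus\mathcal A)<c_4$, we have a contradiction.

Thus the upper limit in (b) is infinite almost everywhere in $B_0$. The ball $B$ was arbitrary, and countably many balls $B_0$ cover almost all of $\R^d$. This completes the proof of Theorem~\ref{thm:general}. \qed

\end{document}
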